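\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=28mm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{amssymb,mathrsfs,hyperref}

\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Spectra of generators of composition semigroups]{Spectra of the generators of composition semigroups on Hardy and Bergman spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the spectrum, the essential spectrum and the Fredholm index of the generator of every semigroup of composition operators on $H^p$ and $A^p_\alpha$, $1\leq p<\infty$. No boundary regularity of the semigroup is assumed, and a class of weights is allowed. This yields the spectra of Hausdorff-type averages of an arbitrary semigroup, and of their adjoints on BMOA and the Bloch space.
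\end{abstract}

\maketitle

\section{Introduction}

Let $(\varphi_t)_{t\geq0}$ be a nontrivial continuous semigroup of analytic self-maps of the unit disc $\D$. Berkson and Porta \cite{BP} showed that the vector fields $V=\partial_t\varphi_t|_{t=0}$ of such semigroups are exactly the functions
\[
 V(\zeta)=(\tau-\zeta)(1-\overline\tau\zeta)P(\zeta),\qquad \tau\in\overline\D,\quad P\in Hol(\D)\setminus\{0\},\quad \Real P\geq0 .
\]
For $s\in\partial\D$, write $V'(s)$ for the angular limit of $V(\zeta)/(\zeta-s)$ when it is finite. The semigroup is \emph{elliptic} if $|\tau|<1$. If $|\tau|=1$, it is \emph{hyperbolic} when $V'(\tau)<0$ and \emph{parabolic} in the remaining case $V'(\tau)=0$. The points $s\in\partial\D\setminus\{\tau\}$ at which $V'(s)$ exists are the \emph{repelling fixed points}. They form a countable set $\RR$, on which $V'>0$; see \cite{BCD}.

Throughout, $1\leq p<\infty$, and $X$ is the Hardy space $H^p$ or the Bergman space $A^p_\alpha$ with weight $(1-|\zeta|^2)^\alpha$, $\alpha>-1$. We put
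\[
 \gamma=1/p\quad\text{if }X=H^p,\qquad\qquad \gamma=(2+\alpha)/p\quad\text{if }X=A^p_\alpha .
\]
For $g\in H^\infty$, the operators $T(t)F=\exp\bigl(\int_0^tg\circ\varphi_r\,dr\bigr)\,F\circ\varphi_t$ form a strongly continuous semigroup on $X$, with generator
\[
 AF=VF'+gF,\qquad D(A)=\{F\in X:VF'\in X\}.
\]
This is proved in \cite{BP,Si87} for $g=0$, which is the case of composition operators, and the general case is a bounded perturbation.

Many classical operators are averages of such semigroups. The choice $V=-\zeta(1-\zeta)$, $g=\zeta$ produces the Ces\`aro operator and the Hausdorff matrices of measures, and $V=1-\zeta$, $g=0$ produces their transposes \cite{GS}. The spectra of these averages are computed in \cite{AO,GMOS} by applying spectral mapping theorems to $A$. The input for this method is the spectrum $\sigma(A)$, the essential spectrum $\sigma_{ess}(A)=\{\lambda:\lambda I-A\text{ is not Fredholm}\}$, and the index. For instance, the results of Galanopoulos, Mahillo, Oliva-Maza and Siskakis on BMOA rest on the following statement from \cite{GMOS}.

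\medskip
\noindent\textbf{Theorem A.} \textit{Let $V=1-\zeta$, $g=0$ and $X=H^p$. Then $\sigma(A)=\{\Real\lambda\leq1/p\}$, $\sigma_{ess}(A)=\{\Real\lambda=1/p\}$, and $\Ind(\lambda I-A)=1$ for $\Real\lambda<1/p$.}
\medskip

For general semigroups, most of the literature concerns eigenvalues; see \cite{Si98,Be}. In the elliptic case, the Koebe semigroup was treated in \cite{Si93}. Elliptic resolvents are also closely related to integration operators, whose spectra are described by weight conditions in \cite{AC,APe} and explicitly for special symbols in \cite{APr}. Weighted hyperbolic groups are studied in \cite{AGMO}. The closest work is that of Gao and Zhou \cite{GZ} on the spectra of generators of hyperbolic semigroups, with and without weights, on Bergman spaces. We know of no description of $\sigma(A)$ for a general parabolic semigroup.

In this article we obtain the analogue of Theorem A for every semigroup. Our only hypothesis concerns the weight, and it holds for $g=0$ and for all $g$ in the disc algebra. We assume that $g$ has angular limits at the points of $\RR$ and at $\tau$ when $|\tau|=1$, and that the limit at $\tau$ is unrestricted in the parabolic case. Put
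\[
 c(s)=\Real g(s)-\gamma V'(s),\qquad n(\lambda)=\#\{s\in\RR:c(s)>\Real\lambda\}.
\]

\begin{theorem}\label{th:1}
\begin{enumerate}[(i)]
\item If the semigroup is elliptic, then
\begin{align*}
 \sigma(A)&=\{g(\tau)+kV'(\tau):k=0,1,2,\dots\}\cup\bigcup_{s\in\RR}\{\Real\lambda\leq c(s)\},\\
 \sigma_{ess}(A)&=\bigcup_{s\in\RR}\{\Real\lambda=c(s)\},
\end{align*}
and $\Ind(\lambda I-A)=-n(\lambda)$ for $\lambda\notin\sigma_{ess}(A)$.
\item If the semigroup is hyperbolic, then
\[
 \sigma_{ess}(A)=\bigcup_{s\in\RR\cup\{\tau\}}\{\Real\lambda=c(s)\}.
\]
Outside this set, the index of $\lambda I-A$ is $1-n(\lambda)$ for $\Real\lambda<c(\tau)$ and $-n(\lambda)$ for $\Real\lambda>c(\tau)$, and $\lambda\in\sigma(A)$ if and only if the index is not zero.
\end{enumerate}
\end{theorem}

The formulas for $\sigma(A)$ in Theorem \ref{th:1} overlap with the results quoted above. Our main result is the parabolic case, where the fixed points no longer determine the spectrum. To state it, we pass to the upper half-plane $\Pi$ by $z=x+iy=i(\tau+\zeta)/(\tau-\zeta)$. The vector field becomes $G(z)=2iP(\zeta)$, and $0\leq\arg G\leq\pi$. Let $I_\pm$ be the set of limits of $\arg G(z_n)$ along sequences with
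\begin{equation}\label{eq:tangential}
 y_n/|G(z_n)|\to\infty,\qquad x_n/y_n\to\pm\infty .
\end{equation}
These two sets are nonempty compact intervals (Lemma \ref{lem:intervals}). Let $\beta\in[0,\infty]$ be the infimum of the limits of $|G'(z_n)|$ along sequences with
\begin{equation}\label{eq:beta}
 |x_n|\to\infty,\qquad |x_n|/y_n\to\infty,\qquad iy_nG'(z_n)/G(z_n)\to1,
\end{equation}
with $\beta=\infty$ if there are none. Finally, set
\[
 \Sigma=\{ire^{i\omega}:r\geq0,\ \omega\in I_+\cup I_-\},\qquad
 \iota(\lambda)=\begin{cases}
 \phantom{-}1,&\lambda=ire^{i\omega},\ r>0,\ \max I_+<\omega<\min I_-,\\
 -1,&\lambda=ire^{i\omega},\ r>0,\ \max I_-<\omega<\min I_+,\\
 \phantom{-}0,&\text{otherwise}.
 \end{cases}
\]
Subtracting a constant from $A$, we may assume that $g(\tau)=0$.

\begin{theorem}\label{th:2}
If the semigroup is parabolic and $g(\tau)=0$, then
\[
 \sigma_{ess}(A)=\Sigma\cup\{\Real\lambda\leq-\gamma\beta\}\cup\bigcup_{s\in\RR}\{\Real\lambda=c(s)\}.
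\]
Outside this set, $\Ind(\lambda I-A)=\iota(\lambda)-n(\lambda)$, and $\lambda\in\sigma(A)$ if and only if the index is not zero.
\end{theorem}

In all cases the spectral picture depends on $X$ only through $\gamma$. Informally, $I_\pm$ record the large-scale directions of the two ends of the boundary of the Koenigs domain, and $\pi/\beta$ is the largest width of long horizontal channels receding to infinity.

To solve $(\lambda I-A)F=f$, we integrate along paths on which the normalized formal eigenfunction grows exponentially, and the index counts the destinations of these paths. This extends the device of integrating from a boundary fixed point, used in \cite{APr,GMOS,GZ}. For the converse we use limit operators, in the spirit of \cite{RRS}. Their solvability forbids a certain change of sign of $\omega-\arg G$, much as in the Nirenberg--Treves condition for local solvability.

Section \ref{sec:prelim} sets up the half-plane model and an index formula. Theorems \ref{th:1} and \ref{th:2} are proved in Sections \ref{sec:proof1} and \ref{sec:proof2}. Section \ref{sec:examples} treats Hausdorff-type operators and several parabolic examples. The appendix contains the one estimate in which Hardy and Bergman norms must be handled separately.

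\section{Preliminaries}\label{sec:prelim}

\subsection{The half-plane model}

If $|\tau|=1$, we use the variable $z$ and the field $G=2iP$ introduced above. Then $G(iy)/(iy)\to-V'(\tau)$ as $y\to\infty$. In the elliptic case we conjugate by an automorphism to get $\tau=0$, and we put $\zeta=e^{iz}$ and $G(z)=iP(e^{iz})$. In both cases we regard functions on $\D$ as functions of $z\in\Pi$, which are $2\pi$-periodic in the elliptic case. Then
\[
 AF=GF'+gF,\qquad \Imag G\geq0 .
\]
Let $X(\Pi)$ be the Hardy space of $\Pi$, or its Bergman space with weight $y^\alpha$, and write $\widetilde F=(z+i)^{-2\gamma}F$. A change of variables, together with periodicity in the elliptic case, gives $\norm{F}_X\asymp\norm{\widetilde F}_{X(\Pi)}$. The standard bound for point evaluations is
\begin{equation}\label{eq:point}
 y^\gamma|\widetilde F(z)|\lesssim\norm{F}_X .
\end{equation}

\subsection{Vector fields on $\Pi$}

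Let $G\not\equiv0$ be any analytic function on $\Pi$ with $\Imag G\geq0$. It has no zeros and generates a semigroup of self-maps of $\Pi$. A primitive $h$ of $1/G$ is univalent and conjugates this semigroup to the translations $w\mapsto w+t$. In particular, $h(\Pi)+t\subseteq h(\Pi)$ for $t\geq0$. The Nevanlinna representation reads
\begin{equation}\label{eq:nev}
 h'(z)=a-bz+\int_\R\Bigl(\frac1{z-s}+\frac s{1+s^2}\Bigr)d\mu(s),\qquad a\in\R,\ b\geq0,\ \mu\geq0 .
\end{equation}
We put
\[
 m(z)=iy/G(z),\qquad \delta(z)=|m(z)|,
\]
so that $|dh|$ is $\delta$ times the hyperbolic length element $|dz|/y$.

\begin{lemma}\label{lem:G}
\begin{enumerate}[(i)]
\item $|mG'|\leq1$ and $y\partial_y\log\delta=1-\Real(mG')$. Moreover, $y\partial_y\delta\geq\delta-\Real m\geq0$ and $|\nabla\log\delta|\leq2/y$.
\item If $|z-z'|\leq K\Imag z'$, then $\delta(z)\leq C_K\delta(z')$. Also, $\delta$ is bounded on bounded sets and nondecreasing along orbits.
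\item For $s\in\R$, we have $m(z)=\mu(\{s\})\,iy/(z-s)+o(1)$ as $z\to s$ in $\Pi$.
\item $\mu([x-y,x+y])\leq2\delta(z)$ and
\[
 \int_0^y|h'(x+it)|\,dt\leq C\delta(z)+\int_\R\log^+\frac y{|x-s|}\,d\mu(s).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
The Schwarz--Pick inequality $y|G'|\leq\Imag G$ says that $|mG'|\leq\Real m/\delta$, and (i) follows by differentiation. In (ii), move $z$ up to height $(K+1)\Imag z'$. This does not decrease $\delta$, and the new point is at bounded hyperbolic distance from $z'$. The assertion on orbits follows from $G\circ\varphi_t=\varphi_t'G$ and Schwarz--Pick. Dominated convergence in \eqref{eq:nev} gives (iii).

For (iv), the identity $\Real m(z)=by^2+\int y^2|z-s|^{-2}d\mu(s)$ gives the first inequality. By \eqref{eq:nev},
\[
 \int_0^y|h'(x+it)-h'(z)|\,dt\leq by^2+\int\frac y{|z-s|}\operatorname{arsinh}\frac y{|x-s|}\,d\mu(s).
\]
The second inequality now follows from $\operatorname{arsinh}r\leq\log^+r+\min(r,1)$.
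\end{proof}

By (iii), the repelling fixed points correspond to the atoms of $\mu$. We use the same letter $s$ for both, and then $V'(s)=1/\mu(\{s\})$.

\subsection{Ascending paths and the index}

Fix $\lambda\in\C$, let $\Phi$ be a primitive of $(\lambda-g)/G$ on $\Pi$, and put
\[
 \rho(z)=\Real\Phi(z)+\gamma\log\frac y{|z+i|^2},\qquad
 E=\{F\in Hol(\D):(\lambda-g)F-GF'\in X\}.
\]
We continue to write $\lambda I-A$ for the differential expression on $E$. If $f=(\lambda I-A)F$, then
\begin{equation}\label{eq:ode}
 d(e^{-\Phi}F)=-e^{-\Phi}f\,dh,\qquad |e^{-\Phi}F|=e^{-\rho}y^\gamma|\widetilde F| .
\end{equation}
A path $z(t)$, parametrized by $h$-length (that is, $dt=|dh|$), is \emph{ascending} if, for some constants $c,C>0$,
\[
 \delta(z(t))\geq c,\qquad \rho(z(t))\geq\rho(z(0))+ct-C\qquad\text{for all }t .
\]
A family of paths is \emph{uniformly ascending} if the constants are common to all its members. Concatenating paths from two such families gives another one, and a path may reduce to a point. An ascending path of infinite $h$-length is a \emph{sink}. By \eqref{eq:point} and \eqref{eq:ode}, the limit
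\[
 \ell(F)=\lim_{t\to\infty}(e^{-\Phi}F)(z(t))
\]
along a sink exists for each $F\in E$, and it vanishes if $F\in X$. The following converse is proved in the appendix.

\begin{lemma}\label{lem:membership}
There is $\eta>0$ with the following property. Let $F\in E$, and suppose that a uniformly ascending family contains a path starting at each point of $\{\delta\geq\eta\}$. Suppose also that each of these paths either ends in a fixed set on which $F$ is bounded, or is a sink with $\ell(F)=0$. Then $F\in X$.
\end{lemma}

\begin{lemma}\label{lem:index}
Let $\Gamma_1,\dots,\Gamma_N$, $N\geq0$, be sinks which, seen in $\D$, are disjoint smooth simple arcs converging to distinct points of $\partial\D$. Let $\ell_j$ be their functionals, and suppose that $D(A)=\{F\in E:\ell_j(F)=0\text{ for all }j\}$. Then $\lambda I-A$ is Fredholm, with index $-N$ in the elliptic case and $1-N$ otherwise. It is injective if $N\geq1$. In the elliptic case with $N=0$, it is invertible if and only if $\lambda\neq g(0)+kV'(0)$ for $k=0,1,2,\dots$.
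\end{lemma}
\begin{proof}
If $|\tau|=1$, the map $\lambda I-A:E\to X$ is onto and its kernel is $\C e^\Phi$. In the elliptic case $e^\Phi=\zeta^\kappa v(\zeta)$, where $\kappa=(\lambda-g(0))/V'(0)$ and $v\in Hol(\D)$ has no zeros, and
\[
 (\lambda I-A)(vu)=Pv\,\Bigl(\zeta\frac{du}{d\zeta}-\kappa u\Bigr).
\]
Comparing Taylor coefficients, we see that $\lambda I-A:E\to X$ has index $0$, and that it is bijective exactly when $\kappa$ is not a nonnegative integer. Now $\ell_j(e^\Phi)=1$, and a closed operator whose range has finite codimension has closed range. Hence it suffices to show that the $\ell_j$ are linearly independent on $E$.

Suppose that $\sum c_j\ell_j=0$. Let $D\subset\D$ be a closed disc centred at $0$ that meets every $\Gamma_j$, and keep only the part of $\Gamma_j$ after its last exit from $D$. For a large fixed $M$ and every polynomial $q$, the equation $(\lambda I-A)F=\zeta^Mq$ has a solution with $\max_D|F|\lesssim\max_D|q|$, obtained by integrating \eqref{eq:ode} from $\zeta=0$. Therefore
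\[
 \Bigl|\sum_jc_j\int_{\Gamma_j}q\,k\,d\zeta\Bigr|\lesssim\max_D|q|,\qquad k=\zeta^Me^{-\Phi}/V .
\]
By the Hahn--Banach theorem, we can add a measure on $D$ to the finite measure $\sum c_jk\,d\zeta|_{\Gamma_j}$ so that the sum $\varpi$ annihilates the polynomials. The Cauchy transform of $\varpi$ then vanishes on the unbounded component of the complement of $D\cup\bigcup\overline{\Gamma_j}$. This component contains both sides of $\Gamma_j$, while the jump of the transform across $\Gamma_j$ is $\pm2\pi ic_jk$. Thus $c_j=0$.
\end{proof}

\section{Proof of Theorem \ref{th:1}}\label{sec:proof1}

We begin with a construction that applies to semigroups of all three types.

\begin{lemma}\label{lem:local}
If $s\in\RR$ and $c(s)>\Real\lambda$, then the vertical segment running down to $s$ is a sink. Suppose that $\Real\lambda\neq c(s)$ for all $s\in\RR$, and let $J\subset\R$ be a compact interval. Then, for some $y_0>0$, the points with $x\in J$, $y\leq y_0$ and $\delta(z)\geq\eta$ are the initial points of a uniformly ascending family of paths. These paths lie in a bounded set, and each of them either ends on the line $y=y_0$ or eventually follows one of the above sinks.
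\end{lemma}
\begin{proof}
On the vertical line through an atom $s$, as $y\to0$, we have $\delta\to\mu(\{s\})$ and
\begin{equation}\label{eq:slope}
 y\partial_y\rho=\Real\bigl((\lambda-g)m\bigr)+\gamma+O(y)\longrightarrow\mu(\{s\})\bigl(\Real\lambda-c(s)\bigr).
\end{equation}
This proves the first assertion. By Lemma \ref{lem:G}(iii) and compactness, there are $y_0$, $K$ and finitely many atoms such that each point in question satisfies $|x-s|\leq Ky$ for one of these atoms $s$. Move horizontally to $s+iy$. On this segment $\delta\asymp1$, and both the $h$-length and the oscillation of $\rho$ are bounded. Then move up to $s+iy_0$ if $\Real\lambda>c(s)$, and down to $s$ otherwise. By \eqref{eq:slope}, these paths are uniformly ascending.
\end{proof}

In the elliptic case, $\mu$ is periodic. In the hyperbolic case, $m(iy)\to-1/V'(\tau)$ as $y\to\infty$. This forces $h'(z)=\int(z-s)^{-1}d\mu(s)$ with $\mu(\R)=-1/V'(\tau)$. In both cases, therefore, only finitely many $s\in\RR$ have $c(s)$ above any given number. Assume that $\lambda$ lies on none of the lines in Theorem \ref{th:1}.

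In the elliptic case, apply Lemma \ref{lem:local} with $J=[0,2\pi]$, and translate the paths by multiples of $2\pi$. They remain uniformly ascending, since $\Phi'$ is periodic and $\log|z+i|$ is Lipschitz. Translates of a sink give proportional functionals on $E$, and every $F\in E$ is bounded for $y\geq y_0$. By Lemma \ref{lem:membership}, we may apply Lemma \ref{lem:index} with $N=n(\lambda)$.

In the hyperbolic case, dominated convergence gives $m(z)=\mu(\R)\,iy/z+o(1)$ as $z\to\infty$. Hence, outside a bounded set, $\{\delta\geq\eta\}$ lies in a cone $|x|\leq Ky$. On the imaginary axis,
\[
 y\partial_y\rho\longrightarrow\mu(\R)\Real(\lambda-g(\tau))-\gamma=\mu(\R)\bigl(\Real\lambda-c(\tau)\bigr),\qquad y\to\infty .
\]
From a distant point of the cone, move horizontally to the imaginary axis. Then move up to $\infty$ if $\Real\lambda>c(\tau)$, and down to $i$ otherwise. The rest of $\{\delta\geq\eta\}$ is covered by Lemma \ref{lem:local} and a compact subset of $\Pi$. Thus Lemma \ref{lem:index} applies, with $N=n(\lambda)+1$ if $\Real\lambda>c(\tau)$ and $N=n(\lambda)$ otherwise.

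It remains to prove that the lines belong to $\sigma_{ess}(A)$. Let $s_0,\dots,s_k$ be the fixed points whose lines contain $\lambda$. Choose polynomials $q_\pm$ with $q_\pm(s_0)=\pm1$ and $q_\pm(s_j)=1$ for $j\geq1$. For all small $\eps>0$, what we have proved applies to the weights $g+\eps q_\pm$. It gives two Fredholm operators whose indices differ by one. Since the index is stable under small bounded perturbations, $\lambda I-A$ is not Fredholm. This proves Theorem \ref{th:1}.

\section{Proof of Theorem \ref{th:2}}\label{sec:proof2}

In this section the semigroup is parabolic and $g(z)\to0$ as $z\to\infty$. Since $\delta(iy)\to\infty$, Lemma \ref{lem:G}(ii) gives
\begin{equation}\label{eq:cone}
 \delta(z)\to\infty\quad\text{as }z\to\infty\text{ in any cone }|x|\leq Ky .
\end{equation}
If $\lambda\neq0$ and $\Real\lambda\leq0$, we write
\[
 \lambda=i|\lambda|e^{i\omega},\quad 0\leq\omega\leq\pi,\qquad \theta=\omega-\arg G .
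\]
The function $\theta$ is harmonic, with values in $[\omega-\pi,\omega]$. Along a path with direction $e^{it}$,
\begin{equation}\label{eq:direction}
 d\Real(\lambda h)=-|\lambda|\sin(\theta+t)\,|dh| .
\end{equation}
We first prove the Fredholm property and the index formula, and then show that the exceptional set is contained in $\sigma_{ess}(A)$.

\begin{lemma}\label{lem:intervals}
The sets $I_\pm$ are nonempty compact intervals. If a bounded harmonic function $u$ on $\Pi$ satisfies $\limsup u(z_n)\leq c$ along all sequences \eqref{eq:tangential}, of both signs, then $\limsup_{\delta(z)\to\infty}u(z)\leq c$.
\end{lemma}
\begin{proof}
By \eqref{eq:cone}, we can choose $R_K\uparrow\infty$ so that $\delta\geq K$ on the rays $|x|=Ky\geq R_K$. Since $\delta$ is nondecreasing in $y$, the sets $U_K^\pm=\{\pm x\geq\max(Ky,R_K),\ \delta\geq K\}$ are connected. Thus $I_\pm=\bigcap_K\overline{\arg G(U^\pm_K)}$ is a decreasing intersection of compact intervals.

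Given $\eps>0$, we have $u\leq c+\eps$ on $U_K^\pm$ for some $K$. This includes the distant parts of both sides of the cone $|x|\leq Ky$. By the Phragm\'en--Lindel\"of principle, the upper limit of $u$ at $\infty$ in the cone is at most $c+\eps$. Every point with $\delta$ large is distant and lies in this cone or in $U_K^\pm$.
\end{proof}

\begin{lemma}\label{lem:thick}
Let $\lambda\notin\Sigma$. For some $L$, the points of $\{\delta\geq L\}$ are the initial points of a uniformly ascending family of paths with the following properties.
\begin{enumerate}[(i)]
\item If $\iota(\lambda)=0$, all the paths are sinks and define the same functional.
\item If $\iota(\lambda)=-1$, each path eventually follows one of two rays $\arg z=\eps$ and $\arg z=\pi-\eps$. Moreover, $\Real\Phi(iy)/\log y\to-\infty$ as $y\to\infty$.
\item If $\iota(\lambda)=1$, the paths end in a compact subset of $\Pi$.
\end{enumerate}
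\end{lemma}
\begin{proof}
We have $|d(\rho-\Real(\lambda h))|\leq(|g|+3\gamma/\delta)|dh|$, and the factor on the right tends to $0$ as $\delta\to\infty$. It therefore suffices to find, for large $L_0$, paths in $\{\delta\geq L_0\}$ on which $d\Real(\lambda h)\geq c|dh|$, with $c>0$ independent of $L_0$.

If $\Real\lambda>0$, use the orbits of the semigroup. Two points of $\{\delta\geq L_0\}$ can be joined by an arc in that set. The images of this arc under $\varphi_t$ have constant $h$-length, and $\rho\to\infty$ uniformly on them. By \eqref{eq:ode}, all these orbits give the same functional.

Now let $\Real\lambda\leq0$. In each case below, Lemma \ref{lem:intervals} gives the stated inequality on $\{\delta\geq L_0\}$, for some small $\eps>0$ and all large $L_0$.

If $\omega$ lies below both intervals, then $-\pi\leq\theta\leq-4\eps$. By \eqref{eq:direction}, we may move in any direction $e^{it}$ with $\eps\leq t\leq3\eps$. Move along a straight line, with $t=\eps$ or $t=3\eps$, to the ray $\arg z=2\eps$, and then follow this ray. The case where $\omega$ lies above both intervals is symmetric.

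If $\iota(\lambda)=-1$, then $0<\omega<\pi$ and $-\pi+4\eps\leq\theta-\arg z\leq-4\eps$. In the variable $z^2$, we may move in any direction $e^{it}$ with $|t|\leq3\eps$. If $x\geq0$, apply the preceding construction in that variable, and if $x<0$, use its mirror image. The direction $t=0$ shows that $\Real\Phi(iy)$ eventually decreases at a rate at least $c\,\delta(iy)/y$. This gives the last assertion of (ii).

If $\iota(\lambda)=1$, then $4\eps\leq\theta+\arg z\leq\pi-4\eps$. In the variable $\log z$, we may move in any direction $e^{it}$ with $|t-\pi|\leq3\eps$. Move with $t=\pi\pm\eps$ to the imaginary axis, and then down that axis until $\delta=L_0$.

Apart from this last descent, every point $z'$ of the path starting at $z$ satisfies $|z-z'|\leq K\Imag z'$, with $K$ depending only on $\eps$. By Lemma \ref{lem:G}(ii), the paths stay in $\{\delta\geq L_0\}$ if $L=C_KL_0$.
\end{proof}

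\begin{lemma}\label{lem:vertical}
Let $\Real\lambda>-\gamma\beta$ and $0<\eta<L$. For $R$ large, the vertical segments contained in $\{|x|\geq R,\ \eta\leq\delta\leq L\}$, directed upwards, are uniformly ascending.
\end{lemma}
\begin{proof}
We claim that, for some $c>0$ and $R$, each point of this set satisfies
\[
 \gamma+\delta\Real\lambda\geq c\qquad\text{or}\qquad y\partial_y\log\delta\geq c .
\]
Otherwise, Lemma \ref{lem:G}(i) and \eqref{eq:cone} give a sequence \eqref{eq:beta} with $\delta(z_n)\to\kappa\in[\eta,L]$ and $\gamma+\kappa\Real\lambda\leq0$. Since $|G'(z_n)|\to1/\kappa$, this contradicts $\Real\lambda>-\gamma\beta$.

On a segment from height $y_1$ to height $y_2$, the second alternative holds on a set of $dy/y$-measure at most $c^{-1}\log(L/\eta)$. If $l=\int\delta\,dy/y$ is the $h$-length of the segment, it follows that
\[
 \gamma\log(y_2/y_1)+l\Real\lambda\geq cl/L-C .
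\]
The increment $\Delta h=\int m\,dy/y$ satisfies $|\Delta h|\leq l$, and $\Real\Delta h\geq l-L$ by Lemma \ref{lem:G}(i). Hence $|\Delta h-l|\leq\sqrt{2Ll}$. For $R$ large, we also have $|g|\leq c/(2L)$ and $y\leq|x|$ on the segment. The increment of $\rho$ is thus at least $cl/(2L)-|\lambda|\sqrt{2Ll}-C'$, which suffices.
\end{proof}

\begin{lemma}\label{lem:fredholm}
Let $\lambda\notin\Sigma$ and $\Real\lambda>-\gamma\beta$. Then $\lambda I-A$ is Fredholm if and only if $\Real\lambda\neq c(s)$ for all $s\in\RR$. In that case its index is $\iota(\lambda)-n(\lambda)$, and it is invertible when this number is zero.
\end{lemma}
\begin{proof}
At an atom $s$, Lemma \ref{lem:G}(iii) and Cauchy's formula give $G'(s+iy)\to V'(s)$ and $(mG')(s+iy)\to1$ as $y\to0$. Hence $\limsup c(s_n)\leq-\gamma\beta$ for atoms with $|s_n|\to\infty$. As $\mu$ is locally finite, for small $\eps>0$ only finitely many atoms have $c(s)\geq\Real\lambda-\eps$.

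Suppose that $\Real\lambda\neq c(s)$ for all $s$. We use Lemma \ref{lem:thick} where $\delta\geq L$. Where $\eta\leq\delta<L$ and $|x|\geq R$, we first rise to $\{\delta=L\}$ by Lemma \ref{lem:vertical}. The rest of $\{\delta\geq\eta\}$ is covered by Lemma \ref{lem:local} and a compact set. By Lemma \ref{lem:membership}, $D(A)$ is the common kernel of the functionals of $N=n(\lambda)+1-\iota(\lambda)$ sinks. Lemma \ref{lem:index} gives the result unless $\iota(\lambda)=-1$.

When $\iota(\lambda)=-1$, two sinks, say $\Gamma_1$ and $\Gamma_2$, end at $\tau$, and linear independence needs one more step. The proof of Lemma \ref{lem:index} still gives $c_j=0$ for $j\geq3$. It also shows that the Cauchy transform of $\varpi$ vanishes on the outer sides of $\Gamma_1$ and $\Gamma_2$. In the region between them, the transform therefore equals both $\pm2\pi ic_1k$ and $\pm2\pi ic_2k$. On the radius ending at $\tau$ it is $O((1-|\zeta|)^{-1})$, whereas $k$ grows faster than every power of $(1-|\zeta|)^{-1}$ by Lemma \ref{lem:thick}(ii). Thus $c_1=c_2=0$.

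If $\Real\lambda=c(s)$ for some $s$, we repeat the last paragraph of Section \ref{sec:proof1}, requiring in addition that $q_\pm(\tau)=0$.
\end{proof}

We turn to the converse. A \emph{limit field} is a locally uniform limit
\[
 G_*(z)=\lim_{n\to\infty}G(x_n+y_nz)/y_n,
\]
where $z_n\to\infty$ and $\delta(z_n)$ stays in a compact subset of $(0,\infty)$. By normality, every such sequence has a subsequence that defines a limit field. The objects associated with $G_*$ are denoted by $h_*$, $\delta_*$, $\mu_*$ and $\theta_*$.

\begin{lemma}\label{lem:limit}
Suppose that $\lambda I-A$ is Fredholm. There are $\eps_0,C>0$ such that, for every limit field $G_*$, every $b\in H^\infty(\Pi)$ with $\norm b_\infty\leq\eps_0$, and every $f\in X(\Pi)$, the equation
\[
 (\lambda+b)F-G_*F'=f
\]
has an analytic solution with $|F(z)|\leq C\norm f_{X(\Pi)}\,y^{-\gamma}$.
\end{lemma}
\begin{proof}
The range of $\lambda I-A$ has a finite-dimensional complement consisting of polynomials in $\zeta$. Put
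\[
 f_n(z)=\Bigl(\frac{z+i}{z_n+i}\Bigr)^{2\gamma}f\Bigl(\frac{z-x_n}{y_n}\Bigr),\qquad b_n(z)=b\Bigl(\frac{z-x_n}{y_n}\Bigr).
\]
Then $\norm{f_n}_X\asymp d_n\norm f_{X(\Pi)}$, where $d_n=y_n^\gamma|z_n+i|^{-2\gamma}\to0$. If $\eps_0$ is small, the open mapping theorem and iteration give $F_n\in D(A)$ and $e_n$ in the complement such that
\[
 (\lambda I+b_n-A)F_n=f_n+e_n,\qquad \norm{F_n}_X+\norm{e_n}_\infty\leq Cd_n\norm f_{X(\Pi)} .
\]
By \eqref{eq:cone}, $|x_n|/y_n\to\infty$. Thus $(x_n+y_nz+i)/(z_n+i)\to1$ and $g(x_n+y_nz)\to0$ locally uniformly. By \eqref{eq:point}, a subsequence of $F_n(x_n+y_nz)$ converges to the required solution.
\end{proof}

The next lemma is the central step. Its test function $w^i$ is bounded on sectors, but has a branch point which we place on the boundary of the Koenigs domain.

\begin{lemma}\label{lem:sign}
Suppose that $\lambda\neq0$, $\Real\lambda\leq0$ and $\lambda I-A$ is Fredholm. There is $\eps\in(0,1/2)$ with the following property. Let $G_n$ be limit fields with $G_n(i)\to0$ and $G_n/|G_n(i)|\to H$ locally uniformly. Then, for some $s_0\in[-\infty,\infty]$,
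\[
 \omega-\arg H\leq-\eps\ \text{ a.e. on }(-\infty,s_0),\qquad
 \omega-\arg H\geq\eps\ \text{ a.e. on }(s_0,\infty).
\]
\end{lemma}
\begin{proof}
Let $h_n$ and $k$ be the primitives of $1/G_n$ and $1/H$ that vanish at $i$, and put $D_n=1/|G_n(i)|$. Then $h_n/D_n\to k$. If $\xi\in\partial k(\Pi)$, the function $k-\xi$ omits $(-\infty,0]$, and we use its principal argument. We claim that at least one of the following inequalities holds throughout $\Pi$:
\[
 (+)\quad\omega+\arg(k-\xi)\geq\eps,\qquad\qquad(-)\quad\omega+\arg(k-\xi)\leq\pi-\eps .
\]

Suppose that $(-)$ fails at $z_1$ and $(+)$ fails at $z_2$. By the Carath\'eodory kernel theorem, there are $\xi_n\notin h_n(\Pi)$ with $\xi_n/D_n\to\xi$. The function $w=h_n-\xi_n$ also omits $(-\infty,0]$. For large $n$, its values $w_j=w(z_j)$ satisfy $|w_j|\asymp D_n$, $\arg w_1>\pi-\omega-\eps$ and $\arg w_2<\eps-\omega$. Put
\[
 \alpha_1=\tfrac{3\pi}2-\omega,\qquad\alpha_2=-\tfrac\pi2-\omega .
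\]
Then $\lambda e^{i\alpha_j}=|\lambda|$ and $|\arg w_j-\alpha_j|<\pi/2+\eps$. In particular, $\Real(\lambda w_j)\geq-\eps|\lambda w_j|$.

The points $\log w_1$ and $\log w_2$ are separated by an absolute constant in the hyperbolic metric of the strip $|\Imag u|<3\pi$. Hence there is an analytic function $q$ on this strip with $q(\log w_j)=2\eps|\lambda w_j|/w_j$ and $|q|\lesssim\eps|\lambda|$. On the sector $S=\{|\arg w|<2\pi\}$ of the Riemann surface of the logarithm, define $\Psi(w)=\lambda w+wq(\log w)$. With an absolute constant $C_0$,
\[
 |\Psi'-\lambda|\leq C_0\eps|\lambda|\ \text{ on }S,\qquad \Real\Psi(w_j)\geq\eps|\lambda w_j|\geq c_1D_n,
\]
where $c_1>0$ does not depend on $n$. We require that $C_0\eps|\lambda|\leq\min(\eps_0,|\lambda|/2)$.

On the ray $w_j+te^{i\alpha_j}$, $t\geq0$, which lies in $S$, the function $\Real\Psi$ grows at a rate at least $|\lambda|/2$. Since $w^i$ is bounded on $S$, Cauchy's theorem gives
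\begin{align*}
 \int_0^{w_j}e^{-\Psi}w^i\,dw&=\int_0^{e^{i\alpha_j}\infty}e^{-\Psi}w^i\,dw+O(e^{-c_1D_n})\\
 &=\Gamma(1+i)|\lambda|^{-1-i}e^{i\alpha_j}e^{-\alpha_j}+O(\eps/|\lambda|)+O(e^{-c_1D_n}).
\end{align*}
The constant in $O(\eps/|\lambda|)$ is absolute, and $\alpha_1=\alpha_2+2\pi$. We can therefore fix $\eps$, depending only on $\lambda$ and $\eps_0$, so that
\begin{equation}\label{eq:hankel}
 \liminf_{n\to\infty}\Bigl|\int_{w_2}^{w_1}e^{-\Psi}w^i\,dw\Bigr|>0 .
\end{equation}

To contradict this, fix an integer $M>\gamma$ and put
\[
 \chi(z)=\Bigl(1-\Bigl(\frac z{z+iR}\Bigr)^K\Bigr)^M,\qquad R=e^{c_1D_n/(2\gamma)},
\]
where the integer $K$ will be chosen shortly. By scaling, $\norm\chi_{X(\Pi)}=C_KR^\gamma$. Apply Lemma \ref{lem:limit} to $G_n$, with $b=\Psi'(w)-\lambda$ and $f=w^i\chi$. The solution satisfies $d(e^{-\Psi(w)}F)=-e^{-\Psi(w)}f\,dw$, so
\[
 \Bigl|\int_{z_2}^{z_1}e^{-\Psi(w)}w^i\chi\,h_n'\,dz\Bigr|\lesssim R^\gamma e^{-c_1D_n}\longrightarrow0 .
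\]
On the segment $[z_2,z_1]$ we have $|\chi-1|\lesssim R^{-K}$ and $|e^{-\Psi(w)}w^ih_n'|\leq e^{CD_n}$, with $C$ independent of $n$ and $K$. For $K$ large, we may thus delete $\chi$ from the integral with an error that tends to $0$. This contradicts \eqref{eq:hankel} and proves the claim.

At almost every $s\in\R$, the function $H$ has a finite nonzero angular limit, and then $k$ has an angular limit $k(s)\in\partial k(\Pi)$. The quotient $Q_s(z)=(k(z)-k(s))/(z-s)$ is an average of $1/H$. Hence $\arg Q_s\in[-\pi,0]$, and
\[
 \arg(k(z)-k(s))=\arg Q_s(z)+\arg(z-s).
\]
Let $z\to s$ along nearly horizontal rays. We find that $(+)$ for $\xi=k(s)$ implies $\omega-\arg H(s)\geq\eps$, and that $(-)$ implies $\omega-\arg H(s)\leq-\eps$. In particular, exactly one of $(+)$ and $(-)$ holds for $\xi=k(s)$.

Finally, suppose that $s_1<s_2$, that $(+)$ holds for $k(s_1)$, and that $(-)$ holds for $k(s_2)$. Then $Q=(k(s_2)-k(s_1))/(s_2-s_1)\neq0$. Letting $z\to s_2$ in $(+)$ gives $\omega+\arg Q\geq\eps$, and letting $z\to s_1$ in $(-)$ gives $\omega+\arg Q\leq-\eps$. This is impossible, and the existence of $s_0$ follows.
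\end{proof}

\begin{lemma}\label{lem:sector}
$\Sigma\subseteq\sigma_{ess}(A)$.
\end{lemma}
\begin{proof}
Let $\lambda$ and $\eps$ be as in Lemma \ref{lem:sign}. We show that $\omega\notin I_+$. The reflection $z\mapsto-\overline z$ then gives $\omega\notin I_-$, and the point $0$ is covered because $\sigma_{ess}(A)$ is closed.

Put $K=8/\eps$. For $L>0$, define
\[
 Z(x)=\inf\Bigl\{y'+\frac{|x-x'|}{20K}:\delta(x'+iy')\geq L\Bigr\},\qquad z(x)=x+iZ(x).
\]
The function $Z$ is Lipschitz with constant $1/(20K)$, and its zeros are atoms of $\mu$ by Lemma \ref{lem:G}(iii). Where $Z>0$, we have $L/C\leq\delta(z(x))\leq L$ by Lemma \ref{lem:G}(ii), with $C$ depending only on $K$. We claim that there are $L$ and $R$ such that, if $x\geq R$ and $Z(x)>0$, then
\begin{equation}\label{eq:propagate}
 \theta(z(x))\geq-\eps/2\quad\Longrightarrow\quad\theta(z(x'))\geq\eps/2\ \text{ whenever }\ 3K\leq\frac{x'-x}{Z(x)}\leq10K .
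\end{equation}

Suppose not. For $L=n$, let $R\to\infty$ and rescale at $z(x)$ to obtain a limit field $G_n$ with $|G_n(i)|\leq C/n$. Then let $n\to\infty$ along a subsequence. We get a function $H$ as in Lemma \ref{lem:sign} such that $u=\omega-\arg H$ satisfies $u(i)\geq-\eps/2$, and $u(z')\leq\eps/2$ at some $z'\in[3K,10K]\times[\frac12,\frac32]$. If $s_0\geq K$, the Poisson formula gives $u(i)\leq-\eps+2/K=-3\eps/4$. If $s_0<K$, it gives $u(z')\geq\eps-2/K=3\eps/4$. Both are contradictions, so \eqref{eq:propagate} holds.

Assume that the premise of \eqref{eq:propagate} holds at some $x_0\geq R$, and put $x_{j+1}=x_j+3KZ(x_j)$. Then $Z>0$ and $\theta(z(x))\geq\eps/2$ on every interval $[x_j,x_{j+1}]$, $j\geq1$. Suppose that $x_j\to s<\infty$. Then $z(x_j)\to s$, with $s-x_j\geq3KZ(x_j)$ and $\delta(z(x_j))\geq L/C$. Lemma \ref{lem:G}(iii) gives
\[
 \arg G(z(x_j))=\arg(z(x_j)-s)+o(1)\geq\pi-\frac1{3K}+o(1),
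\]
which contradicts $\theta\geq\eps/2$. Hence $x_j\to\infty$.

We have shown that, for one choice of sign and some $R'$, the inequality $\pm\theta(z(x))\geq\eps/2$ holds at all $x\geq R'$ with $Z(x)>0$. The bounded harmonic function $\pm\theta(z)+4\arg(z-R')$ is then at least $\eps/2$ on the boundary of $\{x>R',\ y>Z(x)\}$, apart from a countable set. By the maximum principle, it is at least $\eps/2$ in this domain. A sequence \eqref{eq:tangential} with the sign $+$ eventually lies in the domain, and $\arg(z_n-R')\to0$. Therefore $\liminf|\theta(z_n)|\geq\eps/2$, and $\omega\notin I_+$.
\end{proof}

\begin{lemma}\label{lem:halfplane}
$\{\Real\lambda\leq-\gamma\beta\}\subseteq\sigma_{ess}(A)$.
\end{lemma}
\begin{proof}
Since $\sigma_{ess}(A)$ is closed, it suffices to treat $\Real\lambda<-\gamma\beta$. Suppose that $\lambda I-A$ is Fredholm, so that $\omega\notin I_+\cup I_-$ by Lemma \ref{lem:sector}. Choose a sequence $z_n'=x_n+iy_n'$ as in \eqref{eq:beta} with $|G'(z_n')|\to\beta'$ and $\Real\lambda<-\gamma\beta'$. By symmetry, we may assume that $x_n\to+\infty$. The case of equality in the Schwarz--Pick lemma gives
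\[
 G(x_n+y_n'z)/|G(z_n')|\longrightarrow z .
\]
If $\beta'=0$, this implies $I_+=[0,\pi]$, which is impossible. So $\beta'>0$, and $\delta(x_n+ity_n')\to1/\beta'$ for every $t>0$.

Take $L>1/\beta'$ large, and choose $y_n>y_n'$ with $\delta(x_n+iy_n)=L$. Let $G_*$ be a limit field along these points, and put $\rho_*=\Real(\lambda h_*)+\gamma\log y$. Monotonicity of $\delta$ gives $\delta_*(it)\geq1/\beta'$ for all $t>0$, so $\mu_*(\{0\})\geq1/\beta'$. As in \eqref{eq:slope}, $\rho_*$ grows linearly in $h_*$-length on the segment from $i$ to $0$.

Since $\omega\notin I_+$, there are $\eps$ and $L_0$, independent of $L$, such that either $\theta_*\leq-2\eps$ throughout $\{\delta_*>L_0\}$ or $\theta_*\geq2\eps$ throughout this set. Take the ray from $i$ with direction $e^{i\eps}$ in the first case and $e^{i(\pi-\eps)}$ in the second. On it, $\delta_*\geq L/C_\eps$. By \eqref{eq:direction}, $\rho_*$ grows linearly in $h_*$-length on this ray too, provided that $L$ is large.

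Let $\Gamma$ be the union of the segment and the ray. Lemma \ref{lem:limit}, with $b=0$ and $f=(z+i)^{-k}$, gives a solution for which $e^{-\lambda h_*}F\to0$ at both ends of $\Gamma$. Hence
\[
 \int_\Gamma(z+i)^{-k}e^{-\lambda h_*}\,dh_*=0\qquad\text{for all integers }k>\gamma,
\]
and these integrals converge absolutely. In the variable $1/(z+i)$, the closure of $\Gamma$ is a Jordan arc. By Mergelyan's theorem, no nonzero finite measure on such an arc annihilates the polynomials. This is a contradiction.
\end{proof}

Lemmas \ref{lem:fredholm}, \ref{lem:sector} and \ref{lem:halfplane} together prove Theorem \ref{th:2}.

\section{Examples: Hausdorff-type operators and parabolic semigroups}\label{sec:examples}

\subsection{Hausdorff-type operators}

Let $\norm{T(t)}\lesssim e^{at}$, and let $\nu$ be a complex measure on $[0,\infty)$ with $\int e^{at}\,d|\nu|(t)<\infty$. Put
\[
 \mathcal H_\nu=\int_{[0,\infty)}T(t)\,d\nu(t),\qquad \Lambda(\lambda)=\int_{[0,\infty)}e^{\lambda t}\,d\nu(t).
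\]
As in \cite{GMOS}, we assume that $\Lambda(a-z)$ extends to a bounded analytic function on a sector $|\arg z|<\vartheta$, $\vartheta>\pi/2$, with limits at $0$ and $\infty$ that are attained at a power rate.

\begin{corollary}
For every semigroup $(\varphi_t)$,
\[
 \sigma(\mathcal H_\nu)=\Lambda(\sigma(A))\cup\{\nu(\{0\})\},\qquad
 \sigma_{ess}(\mathcal H_\nu)=\Lambda(\sigma_{ess}(A))\cup\{\nu(\{0\})\},
\]
where $\sigma(A)$ and $\sigma_{ess}(A)$ are given by Theorems \ref{th:1} and \ref{th:2}. With $\gamma=1$ and $\gamma=2$, respectively, the same formulas hold for the Banach space adjoint of $\mathcal H_\nu$ on $\mathrm{BMOA}=(H^1)^*$ and on the Bloch space $\mathscr B=(A^1_0)^*$.
\end{corollary}
\begin{proof}
The operator $aI-A$ is sectorial, and $\mathcal H_\nu$ is the function $\Lambda(a-\cdot)$ of this operator \cite[Proposition 3.3.2]{Ha}. Such functions map the extended spectrum and the extended essential spectrum onto the spectrum and the essential spectrum of the resulting operator; see \cite[Theorem 2.7.8]{Ha} and \cite[Theorem 5.4]{Ol}. Both extended sets contain $\infty$, because $A$ is closed, densely defined and unbounded. The value of the function there is $\nu(\{0\})$. Taking adjoints preserves both spectra.
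\end{proof}

For $V=1-\zeta$ and $g=0$, we have $\RR=\varnothing$ and $c(1)=\gamma$. This recovers Theorem A and the spectra of Hausdorff matrices on BMOA found in \cite{GMOS}.

\subsection{Parabolic semigroups}

In these examples $g=0$.

\begin{enumerate}[(a)]
\item Let $G=e^{ia}z^b$, with $-1\leq b<1$ and $a,a+b\pi\in[0,\pi]$. Then $I_+=\{a\}$, $I_-=\{a+b\pi\}$, $\RR=\varnothing$ and $\beta=\infty$. The essential spectrum consists of two rays, which coincide if $b=0$. The spectrum is the closed sector between them, and the index inside this sector is the sign of $b$.

\item Let $G=i\exp(z^i)$. Then $I_-\subset I_+=[\frac\pi2-1,\frac\pi2+1]$, $\RR=\varnothing$ and $\beta=\infty$. Both spectra equal the closed sector $|\arg(-\lambda)|\leq1$.

\item Let $G=\tan z$. Then $I_\pm=\{\pi/2\}$ and $\beta=1$, and $V'(s)=1$ for all $s\in\RR$. Both spectra equal $(-\infty,0]\cup\{\Real\lambda\leq-\gamma\}$.

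\item Let $1/G=1/z+e^{-i\pi/4}z^{-1/2}$. Then $I_+=\{\pi/4\}$, $I_-=\{3\pi/4\}$ and $\beta=\infty$. There is one repelling fixed point, with $V'(s)=1$. The spectrum is the closure of the symmetric difference of the sector $\{|\Imag\lambda|\leq-\Real\lambda\}$ and the half-plane $\{\Real\lambda\leq-\gamma\}$. In the interior of their intersection the two contributions to the index cancel, and $\lambda I-A$ is invertible.
\end{enumerate}

\appendix
\section{An auxiliary estimate along ascending paths}

\begin{proof}[Proof of Lemma \ref{lem:membership}]
Let $f=(\lambda I-A)F$ and $U=(1+|f|)|z+i|^{-2\gamma}$. For a dyadic interval $I$, let $Q_I=I\times[|I|,2|I|)$, and let $\delta_I$ and $w_I$ be the values of $\delta$ and $h$ at the centre of $Q_I$. Let $c$ be the constant of the ascending family, and let $\mathcal D$ be the set of $I$ for which $Q_I$ meets $\{\delta\geq c\}$. By Koebe's theorem, $h(Q_I)$ contains a disc about $w_I$ of radius comparable to $\delta_I$. The points $w_I$, $I\in\mathcal D$, are therefore uniformly separated in $\C$.

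\emph{Step 1.} Put $a_I=\delta_I^{-2}|I|^\gamma\sup_{Q_I}U$. We claim that $\sum_{I\in\mathcal D}a_I^p<\infty$. In the Bergman case this follows from subharmonicity. In the Hardy case, Lemma \ref{lem:G}(iv) gives
\[
 \sum_{J\in\mathcal D,\ J\subseteq I}|J|\lesssim\int_I\int_0^{2|I|}|h'|\,dy\,dx\lesssim\delta_I|I| .
\]
Passing to maximal intervals, we see that $\{I\in\mathcal D:\delta_I\leq2^k\}$ is a Carleson family with constant $O(2^k)$. By the Carleson embedding theorem, the sum of $|I|\sup_{Q_I}U^p$ over this family is $O(2^k)$. The claim follows by summing over $k\geq0$.

\emph{Step 2.} Let $z\in Q_I$ with $\delta(z)\geq\eta$, and let $z(t)$ be the path starting at $z$. Integration of \eqref{eq:ode} gives
\[
 y^\gamma|\widetilde F(z)|\lesssim\sup_te^{-ct/2}(\Imag z(t))^\gamma U(z(t)).
\]
By Lemma \ref{lem:G}(i), $|d\delta|\leq2|dh|$. Hence, for $t\leq\delta(z)/4$, the point $z(t)$ is within hyperbolic distance $1$ of $z$. If $t\geq\delta(z)/4$ and $z(t)\in Q_J$, then $\delta_J+|w_I-w_J|\lesssim t$. So, for some $c'>0$,
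\[
 |\widetilde F(z)|\lesssim W(z):=U^\sharp(z)+b_I|I|^{-\gamma},\qquad b_I=\sup_{J\in\mathcal D}e^{-c'|w_I-w_J|}a_J .
\]
Here $U^\sharp(z)$ is the supremum of $U$ on the hyperbolic ball of radius $1$ about $z$. We define $W$ on all of $\Pi$ by putting $b_I=0$ for $I\notin\mathcal D$. Step 1 and the separation of the $w_I$ give $\sum b_I^p<\infty$.

In the Bergman case, it follows that $\sum_I|I|^{2+\alpha}\sup_{Q_I}W^p<\infty$. In the Hardy case, it follows from this and the nontangential maximal theorem that $W^*(x)=\sup_{|x'-x|<y}W(x'+iy)$ belongs to $L^p(\R)$.

\emph{Step 3.} It remains to estimate $F$ where $\delta<\eta$. Put $M=\norm{\lambda-g}_\infty+1$ and $Y(x)=\inf\{y:\delta(x+iy)\geq\eta\}$. For small $\eta$, Lemma \ref{lem:G}(ii) gives $Y(x)\leq1+|x|$. Thus $|z+i|\asymp1+|x|$ below the graph of $Y$. Since $|F'|\leq((M-1)|F|+|f|)|h'|$, Gronwall's inequality gives
\begin{equation}\label{eq:gronwall}
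 |\widetilde F(x+iy)|\lesssim\sup_{y\leq t\leq Y(x)}W(x+it)\exp\Bigl(M\int_y^t|h'(x+ir)|\,dr\Bigr),\qquad y<Y(x).
\end{equation}

In the Bergman case, bound the exponential by $(t/y)^{M\eta}$. Then, on all of $\Pi$,
\[
 |\widetilde F(z)|^p\lesssim\sum_{I\ni x,\ 2|I|>y}(|I|/y)^{pM\eta}\sup_{Q_I}W^p .
\]
This is integrable against $y^\alpha\,dx\,dy$ if $pM\eta<1+\alpha$.

In the Hardy case, put $O_k=\{W^*>2^k\}$, $k\in\mathbb Z$. Suppose that $t\leq Y(x)$ and $W(x+it)>2^k$. Then the dyadic interval $I\ni x$ with $t/2<|I|\leq t$ satisfies $I\subseteq O_k$ and $\delta_I\leq C_1\eta$, where $C_1$ is absolute. Let $\mathcal I_k$ be the family of maximal dyadic intervals with these two properties. For small $\eta$, Lemma \ref{lem:G}(iv) gives $pM\mu(5I)\leq1/2$ for $I\in\mathcal I_k$. By the same lemma and Jensen's inequality,
\[
 \int_I\exp\Bigl(pM\int_0^{2|I|}|h'(x+ir)|\,dr\Bigr)dx\lesssim\sup_{s\in\R}\int_I\max\Bigl(1,\frac{2|I|}{|x-s|}\Bigr)^{1/2}dx\lesssim|I| .
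\]
Combining this with \eqref{eq:gronwall} and Step 2, we obtain
\[
 \int_\R\sup_{y>0}|\widetilde F(x+iy)|^p\,dx\lesssim\norm{W^*}_p^p+\sum_k2^{kp}\sum_{I\in\mathcal I_k}|I|\lesssim\norm{W^*}_p^p<\infty .
\]
Thus $F\in X$ in both cases. The restrictions on $\eta$ involve only $G$, $M$ and $X$.
\end{proof}

\end{document}
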